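# Graph transformers and monadic second-order logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahvonen, Funk, Heiman, Kuusisto and Lutz proved that the first-order vertex properties of directed graphs expressible by real-valued GPS-networks are those of graded modal logic with the global modality. We replace first-order logic by monadic second-order logic with edge quantification and, for the usual activation and aggregation functions, modulo counting. Our characterization is exact for each number of layers, and it also holds on undirected graphs. We further lift their van Benthem–Rosen theorem to monadic second-order logic, proving on the way the graded Janin–Walukiewicz theorem for finite graphs. Finally, we answer their question whether GNNs with global readout subsume GPS-networks.

## 1. Background and results

Write $\mathrm{GML}_k$ for the formulas of graded modal logic of modal depth at most $k$. The global modality $\blacklozenge\varphi$ says that $\varphi$ holds at some vertex, and $\blacksquare\varphi=\neg\blacklozenge\neg\varphi$. Adding it to GML gives GML+G. Define

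$$\mathcal L(\ell,m)=\text{Boolean combinations of formulas }\varphi\in\mathrm{GML}_\ell\text{ and }\blacklozenge\psi\text{ with }\psi\in\mathrm{GML}_m .$$

Every GML+G formula is equivalent to one in some $\mathcal L(L,L-1)$, by case distinction on the truth values of its global subformulas.

MSO quantifies over sets of vertices, $\mathrm{MSO}_2$ also over sets of edges, and $\mathrm{CMSO}_2$ can in addition count modulo fixed integers. The graded $\mu$-calculus, $\mu$GML, is GML with least and greatest fixed points.

### Previous results

Barceló et al. [3] showed that the first-order (FO) properties expressible by GNNs without global operations are those of GML. For these local networks FO can be replaced by MSO [2, 10], because the input can be replaced by a tree of bounded depth. That argument fails under global attention, which sees the new leaves of the tree.

For real-valued GPS-networks, the best result I know of is Theorem 1 of Ahvonen et al. [1]: on directed graphs, $\mathrm{GPS}\cap\mathrm{FO}=\mathrm{GML{+}G}$. The December 2026 survey [14] also states it relative to FO. It rests on a van Benthem–Rosen theorem: the FO properties invariant under global-ratio graded bisimilarity $\sim_{G\%}$ are those of GML+G.

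For GNNs with counting global readout (GNN+GC), the analogous characterization already fails for FO [11, 12]. It is known relative to FO when the degree or the local aggregation is bounded [11].

### New results

Call a network *tame* if it aggregates by sum, mean, maximum or minimum, and its activation functions are definable with parameters in $\mathbb R_{\exp}=(\mathbb R,+,\cdot,<,\exp)$. ReLU, the step function, sigmoid and tanh all qualify. Call it *standard* if it uses sum aggregation and ReLU, except for step functions in the final classifier.

**Theorem A.** Fix $L\ge1$, either soft or average hard attention, and either directed or undirected graphs. For a vertex property $P$, the following are equivalent.

1. $P$ is definable in $\mathcal L(L,L-1)$.
2. $P$ is $\mathrm{MSO}_2$-definable and is expressed by an $L$-layer GPS-network with arbitrary activation and aggregation functions.
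3. $P$ is $\mathrm{CMSO}_2$-definable and is expressed by a tame $L$-layer GPS-network.

The network can always be chosen standard. The same equivalences hold:

- for graph transformers without message passing, with the logic $\mathcal L(0,0)$;
- for graph classification by $L$-layer GPS-networks with final mean or maximum pooling, with Boolean combinations of formulas $\blacklozenge\psi$, $\psi\in\mathrm{GML}_L$.

In particular,
$$\mathrm{GPS}\cap\mathrm{MSO}_2=\text{tame GPS}\cap\mathrm{CMSO}_2=\mathrm{GML{+}G}.$$

In item 3, $\mathrm{CMSO}_2$-definability can be weakened to the finite-state condition of Section 3, which mentions no logic. Tameness cannot be dropped there, since an arbitrary aggregation function can compute the parity of the degree. Unlike the translation in [1], ours needs no step functions inside the layers.

The second theorem has no depth bound.

**Theorem B.** Let $P$ be an MSO-definable vertex property of finite directed graphs.

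1. $P$ is invariant under graded bisimulation if and only if it is definable in $\mu$GML.
2. $P$ is invariant under $\sim_{G\%}$ if and only if it is a Boolean combination of formulas $\varphi$ and $\blacklozenge\varphi$ with $\varphi\in\mu$GML.

The ungraded version of part 1 is due to Colcombet, Doumane and Kuperberg [6], and our proof uses their theorem on regular trees. The graded version is the step needed to characterize halting recurrent GNNs relative to MSO [4]. It is recorded as open in [5].

Rosenbluth et al. [17] separated attention from global readout for the approximation of real-valued graph functions. Whether GPS-networks can be simulated by GNN+GCs for Boolean vertex classification is left open in [1].

**Theorem C.** For either kind of attention, some standard three-layer GPS-network expresses a vertex property that no tame GNN+GC expresses, even if arbitrary global readout functions are allowed.

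## 2. Preliminaries

Graphs are finite and nonempty, with a labelling $\lambda:V\to2^\Pi$ for a fixed finite set $\Pi$. Directed graphs may have loops, and $N(v)$ is the set of out-neighbours. Undirected graphs are simple. All definitions refer to one of these two settings. We write $G+H$ for disjoint union and $nG$ for $n$ disjoint copies.

### Networks

We use the model of [1]. A multilayer perceptron (MLP) computes initial features from the labels. Each layer then replaces the feature $x_v$ by $z_v+\mathrm{FF}(z_v)$, where

$$z_v=2x_v+\mathrm{SA}(x)_v+\mathrm{COM}\big(x_v,\mathrm{AGG}\{\!\{x_u:u\in N(v)\}\!\}\big)$$

and FF and COM are MLPs. The term SA is a linear function of the outputs of several attention heads. A head computes bilinear scores $s(v,u)$ from $x_v$ and $x_u$, and returns at $v$ a weighted average of values $x_uW_V$ over all vertices $u$. The weights are proportional to $e^{s(v,u)}$ for soft attention, and uniform on the maximizers of $s(v,\cdot)$ for average hard attention. A final $\{0,1\}$-valued MLP is the classifier.

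A GNN+GC has message-passing layers and no attention. After each layer it adds to all features one common readout vector, computed from the multiset of all features.

### Types

The *$k$-type* of a vertex is given by

$$\tau_0(v)=\lambda(v),\qquad \tau_{k+1}(v)=\big(\lambda(v),\{\!\{\tau_k(u):u\in N(v)\}\!\}\big).$$

The *capped type* $\tau_k^c(v)$ is defined in the same way, with all multiplicities capped at $c$. Types of either kind determine those of smaller depth. For fixed $c,k$ there are finitely many capped types, and each is definable in $\mathrm{GML}_k$. For directed graphs, $\tau_\infty(v)$ is the isomorphism type of the tree unravelling at $v$, or equivalently the graded bisimulation class of $v$.

Let $\mu_m^G(t)$ be the number of vertices of $m$-type $t$ in $G$, and let $T_m(G)$ be the set of $m$-types that occur. For $m\le\ell$, call $P$ *$(\ell,m)$-invariant* if $P(G,v)=P(H,w)$ whenever $\tau_\ell(v)=\tau_\ell(w)$ and $\mu_m^G,\mu_m^H$ are proportional. Invariance under $\sim_{G\%}$ is $(\infty,\infty)$-invariance.

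The following refines the invariance lemma of [1].

**Lemma 1.** An $L$-layer GPS-network is $(L,L-1)$-invariant. Without message passing it is $(0,0)$-invariant. With final mean or maximum pooling it is $(L,L)$-invariant.

*Proof.* Suppose $\mu_{L-1}^G$ and $\mu_{L-1}^H$ are proportional. By induction on $i\le L$, the feature after $i$ layers is the same function of $\tau_i$ on both graphs. Indeed, the next message-passing term at $v$ is determined by $\tau_{i+1}(v)$. The next attention term is determined by the feature of $v$ and the relative frequencies of features, and these frequencies agree when $i\le L-1$. The other two claims follow by the same induction. ∎

Let $U_k(v)$ be the labelled tree of walks of length at most $k$ from $v$, directed away from its root. In the undirected setting we take only non-backtracking walks. For an undirected edge $pu$, the *branch* $U_k(p\to u)$ is the part of $U_k(u)$ consisting of the walks whose first step does not go to $p$.

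**Lemma 2.** Trees are taken up to isomorphism.

- (a) $\tau_k(p)$ and $\tau_k(u)$ determine $U_k(p\to u)$.
- (b) $\tau_k(v)$ and $U_k(v)$ determine each other.
- (c) $\tau_k^{c+1}(v)$ determines the capped type $\tau_k^c$ of the root of $U_k(v)$.

*Proof.* For directed graphs, (b) and (c) are immediate. Consider undirected graphs.

The child subtrees of $U_k(p\to u)$ are the trees $U_{k-1}(u\to w)$ with $w\in N(u)\setminus\{p\}$. The multiset of types $\tau_{k-1}(w)$ is obtained from $\tau_k(u)$ by removing one copy of $\tau_{k-1}(p)$. Induction gives (a), and hence $\tau_k(v)$ determines $U_k(v)$. Conversely, $\tau_k(v)$ is the $k$-type of the root of $U_k(v)$ viewed as an undirected graph.

The same induction proves (c), since multiplicities known up to $c+1$ are still known up to $c$ after one removal. ∎

### Building undirected graphs

A *covering* is a label-preserving graph map that is bijective on each neighbourhood. Coverings preserve all types.

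Every finite undirected multigraph, loops allowed, has a finite simple cover of girth greater than any given $g\ge2$, with fibres of equal size (compare [16]). To construct it, orient the edges. By residual finiteness, the free group on the edges has a finite quotient in which no nontrivial reduced word of length at most $g$ vanishes. For each edge $e$ from $u$ to $w$ and each $\gamma$ in this quotient, join $(u,\gamma)$ to $(w,\gamma e)$.

Let $t=(a,M)$ be an $R$-type with $R\ge1$, and let $r$ be its truncation to depth $R-1$. Its *star* is the multiset of pairs $(r,s)$ with $s\in M$. We call these pairs *half-edges*. A multiset of half-edges is *matchable* if it splits into pairs of the form $(r,s),(s,r)$.

Induction on the depth gives the following observation.

> **(O)** Assign an intended $R$-type to each vertex of a graph. Suppose each vertex has the prescribed label, and the truncated intended types of its neighbours form the prescribed multiset. Then every vertex has its intended type.

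## 3. Finite-state properties

A *$k$-piece* is a graph with $k$ distinct ordered *ports*, which carry no labels and span no edges. Its other vertices form its *interior*. A *$k$-context* is a graph $C$ with $k$ distinct ordered marked vertices. Identifying these with the ports of a piece $X$ gives $C\oplus X$. Let $X^n$ consist of $n$ copies of $X$ sharing their ports.

Given $P$, define
$$X\equiv_kX'\iff P(C\oplus X,v)=P(C\oplus X',v)\text{ for all $k$-contexts $C$ and all }v\in C.$$

Replacing a piece by an equivalent one preserves $P$ at every vertex outside its interior. It also preserves the $\equiv_0$-class of the whole graph, since any disjoint graph can be added to the context.

Call $P$ *finite-state* if $\equiv_0,\equiv_1,\equiv_2$ have finite index. Call it *aperiodic* if, in addition, there is an $h\ge1$ with $X^h\equiv_kX^{h+1}$ for all $k$-pieces $X$ and all $k\le2$.

**Lemma 3.**

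- (a) $\mathrm{CMSO}_2$-definable properties are finite-state.
- (b) $\mathrm{MSO}_2$-definable properties are aperiodic.
- (c) Finite-state properties expressed by tame networks are aperiodic.

*Proof.* Parts (a) and (b) are standard consequences of the Feferman–Vaught theorem [7, 8]: for MSO and for counting MSO with fixed moduli, the rank-$q$ theory of a disjoint union is determined by those of its parts.

For (a), represent $X$ by the incidence structure $X^\circ$ on its edges and interior vertices, with unary predicates recording incidence with the ports. Then $C\oplus X$ is quantifier-free definable in the disjoint union of $C$ and $X^\circ$. So for a suitable $q$, the rank-$q$ theory of $X^\circ$ determines the class of $X$.

For (b), note that $(X^n)^\circ=nX^\circ$. For each signature and rank $q$, the MSO theory of $nA$ is constant once $n$ exceeds a bound independent of $A$. This follows by induction on $q$. A chosen set divides the copies of $A$ into boundedly many rank-$(q-1)$ classes, whose sizes need only be matched up to the previous bound.

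For (c), fix $C,v,X$. In $C\oplus X^n$, all copies of an interior vertex have the same features. The computation is therefore described by a fixed number of vectors, with $n$ occurring as a weight in sums and averages. Letting $n$ range over the reals $\ge1$, acceptance of $v$ is a condition on $n$ definable in $\mathbb R_{\exp}$. This structure is o-minimal [19], meaning that definable subsets of $\mathbb R$ are finite unions of points and intervals. Hence $P(C\oplus X^n,v)$ is eventually constant.

Finitely many pointed contexts separate all $\equiv_k$-classes, so the class of $X^n$ is eventually constant. This class depends only on $n$ and the class of $X$, so one $h$ works for all $X$. ∎

**Lemma 4.** If $P$ is aperiodic, there is an $n_0$ with the following property. Among any $n_0$ pieces with disjoint interiors and the same $k\le2$ ports, there is one whose deletion and whose duplication both preserve the $\equiv_k$-class of their union.

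*Proof.* Choose $n_0$ so that $h+1$ of the pieces must be equivalent, and use $X^h\equiv_kX^{h+1}\equiv_kX^{h+2}$. ∎

## 4. From frequencies to sets of types

In this section $P$ is finite-state and $(\ell,m)$-invariant. For directed graphs we allow $\ell=m=\infty$.

**Lemma 5.** If $T_m(H)\subseteq T_m(G)$, there are a graph $K$ and an integer $b\ge1$ such that $\mu_m^{K+bH}$ is proportional to $\mu_m^G$.

*Proof.* Choose an integer $a$ with $\nu:=a\mu_m^G-\mu_m^H\ge\mu_m^G$. It suffices to find $K$ with $\mu_m^K=b\nu$.

For directed graphs, start with $G$. Adding a vertex with no incoming edges, and with the label and out-neighbours of an existing vertex, increases exactly one type count by one. In this way we reach $\nu$.

For undirected graphs with $m=0$, take an edgeless graph. For $m\ge1$, take $2\nu(t)$ vertices of intended type $t$, each with its star. In any graph, the half-edges $(r,s)$ and $(s,r)$ are equally numerous. By linearity the same holds here, and the number of half-edges $(r,r)$ is even. Match the half-edges to get a multigraph, and let $K$ be a simple cover with fibres of equal size. Now apply (O). ∎

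Write $[G]$ for the $\equiv_0$-class of $G$. These classes form a finite commutative semigroup $\Lambda$ under disjoint union. Choose $\omega\ge1$ with $[\omega G]=[2\omega G]$ for all $G$. For every $v\in C$, invariance gives

$$P(C+G,v)=P(\omega C+\omega G,v)=P(\omega C+2\omega G,v)=P(C+2G,v).$$

Thus $[G]=[2G]$. So $\Lambda$ is a semilattice, ordered by $e\le f\iff e+f=f$.

Graphs with equal $\mu_m$ have the same class, by invariance. By idempotence, so do graphs with proportional $\mu_m$. Lemma 5 now yields

$$T_m(H)\subseteq T_m(G)\ \Longrightarrow\ [H]\le[G].\tag{1}$$

For each $e\in\Lambda$, fix a graph $H_e$ of class $e$ and put

$$\begin{aligned}
\mathcal K_e&=\{G:[G]\le e\},\\
A_e&=\{\tau_m(v):v\in G\in\mathcal K_e\},\\
B_e&=\{\tau_\ell(v):v\in G\in\mathcal K_e\text{ and }P(G+H_e,v)\}.
\end{aligned}$$

**Lemma 6.**

- (a) $G\in\mathcal K_e$ if and only if $T_m(G)\subseteq A_e$.
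- (b) For $G\in\mathcal K_e$, $P(G+H_e,v)$ holds if and only if $\tau_\ell(v)\in B_e$.
- (c) Suppose formulas $\alpha_e$ and $\beta_e$ express $\tau_m(v)\in A_e$ and $\tau_\ell(v)\in B_e$, respectively. Then $P$ is defined by

$$\bigvee_{e\in\Lambda}\Big(\beta_e\wedge\blacksquare\alpha_e\wedge\bigwedge_{f:\ e\not\le f}\neg\blacksquare\alpha_f\Big).\tag{2}$$

*Proof.* (a) Suppose $T_m(G)\subseteq A_e$. A finite disjoint union of members of $\mathcal K_e$ then realizes every type of $G$. This union is in $\mathcal K_e$, so (1) applies. The converse is the definition of $A_e$.

(b) Let $G,G'\in\mathcal K_e$, and let $v\in G$ and $v'\in G'$ have the same $\ell$-type. Both $G+H_e$ and $G'+H_e$ have class $e$, so
$$P(G+H_e,v)=P(G+G'+H_e,v)=P(G+G'+H_e,v')=P(G'+H_e,v').$$

(c) By (a), the global part of the disjunct for $e$ says exactly that $[G]=e$. In that case
$$P(G+H_e,v)=P(G+(G+2H_e),v)=P(G+G,v)=P(G,v),$$
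and (b) finishes the proof. ∎

## 5. Bounding the counting

Now let $P$ be aperiodic and $(\ell,m)$-invariant, with $\ell$ finite. Fix $e$ and write $\mathcal K=\mathcal K_e$. The sets $A_e$ and $B_e$ may be infinite. We show that membership in them depends only on capped types.

**Lemma 7 (pumping).** There is a $c\ge1$ with the following property. Let $v\in G\in\mathcal K$, let $x$ be a node of $U_\ell(v)$, and let $Y$ be a set of at least $c$ children of $x$. Then there is a $y\in Y$ such that deleting the subtree at $y$, and likewise duplicating it, gives a tree of the form $U_\ell(v')$, where
$$v'\in G'\in\mathcal K\quad\text{and}\quad P(G'+H_e,v')=P(G+H_e,v).$$

*Proof.* We may assume $\ell\ge1$. It suffices to construct the following:

> **(∗)** a graph $H\in\mathcal K$, a vertex $\tilde v$ with $U_\ell(\tilde v)\cong U_\ell(v)$, and $n_0$ pieces of $H$ on the same one or two ports. Their interiors are disjoint and avoid $\tilde v$. Deleting or duplicating any one piece deletes or duplicates exactly the subtree at one member of $Y$.

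Indeed, $P(H+H_e,\tilde v)=P(G+H_e,v)$ by Lemmas 2(b) and 6(b), and Lemma 4 then supplies $y$.

**Directed graphs.** Take $c=n_0$ and start with $U_\ell(v)$. For every node at depth $\ell$, which is a walk ending at some $u\in G$, take a fresh copy of $G$ and identify the node with the copy of $u$. The resulting graph $H$ maps to $G$ by a covering, so $H\in\mathcal K$ by Lemma 6(a). Let $\tilde v$ be the root. For each $y\in Y$, the subtree at $y$, its attached copies of $G$, and the edge $(x,y)$ form a piece with port $x$. This gives (∗).

**Undirected graphs.** Here attaching a copy of $G$ at a leaf would change the types in that copy. Instead we split the edges at $x$ into groups of bounded size, each of which can be completed to a finite graph on its own.

Put $R=2\ell$. By Lemma 6(a), a graph belongs to $\mathcal K$ if all its $R$-types occur in $\mathcal K$. Consider the half-edges $(\tau_{R-1}(a),\tau_{R-1}(b))$ arising from edges $ab$ of members of $\mathcal K$. Let $\Gamma$ be the abelian group generated by them, subject to two families of relations:

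- $(r,s)+(s,r)=0$;
- the star of every $R$-type occurring in $\mathcal K$ sums to $0$.

*Claim 1. The half-edges take only finitely many values in $\Gamma$.*

For an edge $ab$ of $J\in\mathcal K$, form a 2-piece $X(J,a,b)$ by deleting $ab$ and adding two ports, adjacent to $b$ and to $a$ respectively. Since $\equiv_2$ has finite index, it suffices to show that $X(J,a,b)\equiv_2X(J',a',b')$ forces the half-edges of $ab$ and $a'b'$ to have equal values.

Arrange $4R$ copies of $J-ab$ in a cycle, adding edges $a_ib_{i+1}$ with indices modulo $4R$. This graph covers $J$, so it is in $\mathcal K$. One at a time, replace copies $2R+1,\dots,4R$ by copies of $J'-a'b'$. Each step replaces a piece by an equivalent one, so the result is still in $\mathcal K$.

Both ends of the edge $a_Rb_{R+1}$ are at distance at least $R$ from every replaced copy. This edge therefore has the same half-edge as $ab$. Likewise, $a'_{3R}b'_{3R+1}$ has the same half-edge as $a'b'$. Now sum the star relations over all vertices of copies $R+1,\dots,3R$. The internal edges cancel, leaving
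$$-\operatorname{value}(ab)+\operatorname{value}(a'b')=0.$$

*Claim 2. If a finite multiset $Z$ of half-edges sums to $0$ in $\Gamma$, then adding finitely many stars of $R$-types occurring in $\mathcal K$ makes it matchable.*

Let $D$ be the abelian group with the same generators and only the relations $(r,s)+(s,r)=0$. It is a direct sum of copies of $\mathbb Z$, for $r\ne s$, and of $\mathbb Z/2$, for $r=s$. A multiset is therefore matchable exactly when it sums to $0$ in $D$.

By assumption, there are integers $n_t$, almost all zero, with
$$\textstyle\sum Z+\sum_t n_t\operatorname{star}(t)=0\quad\text{in }D.$$
The stars of all vertices of any $J\in\mathcal K$ also sum to $0$ in $D$. For each $t$ with $n_t<0$, add this identity sufficiently often for a graph $J$ containing $t$. All coefficients become nonnegative, which proves the claim.

*Splitting the star.* Over the finite set of values from Claim 1, the minimal nonempty zero-sum multisets form an antichain. By Dickson's lemma their sizes are bounded by some $d\ge1$. Put $c=dn_0$.

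Let $\bar x\in G$ be the end of the walk $x$. The members of $Y$ correspond to distinct edges at $\bar x$, and so to occurrences of half-edges in the star of $\tau_R(\bar x)$. Partition this star into minimal zero-sum parts $Z_1,\dots,Z_p$. At least $n_0$ parts meet $Y$. Number them first, and choose $y_i\in Y\cap Z_i$ for $i\le n_0$.

Take one vertex $x^*$ of intended type $\tau_R(\bar x)$. For each part $Z_i$ separately, take the new vertices and the matching supplied by Claim 2.

Realize each matched pair, say $(r,s)$ at $u$ and $(s,r)$ at $u'$, as follows. Take a fresh graph $J\in\mathcal K$ of girth greater than $2R+1$ with an edge $ab$ whose half-edge is $(r,s)$. Such a graph exists by passing to a cover. Delete $ab$, and add the edges $ub$ and $au'$.

Call the resulting simple graph $F$. By (O), the vertices of each inserted $J$ keep their $R$-types, and all other vertices have their intended types. So $F\in\mathcal K$. A cycle in $F$ either stays within an inserted graph or crosses one from $b$ to $a$, so $F$ has girth greater than $2R+1$. Moreover, $F-x^*$ is a disjoint union of graphs $W_1,\dots,W_p$, and the edges from $x^*$ to $W_i$ correspond to $Z_i$.

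*Isolating the branches.* Take two copies $F^0,F^1$ of $F$, with centres $x^0,x^1$. For each $i\le n_0$, let $x^*w_i$ be the edge corresponding to $y_i$, and replace
$$x^0w_i^0,\ x^1w_i^1\qquad\text{by}\qquad x^0w_i^1,\ x^1w_i^0.$$
The result $H$ is a double cover of $F$. Thus $H\in\mathcal K$, and its girth exceeds $2R+1$. The distance from $x^0$ to $x^1$ also exceeds $2R+1$, because a shortest path between them projects to a closed non-backtracking walk in $F$.

The radius-$R$ ball around $x^0$ is a tree. By Lemma 2(a) it is isomorphic to $U_R(\bar x)$, by an isomorphism respecting our correspondence between the edges at the centres. In the universal covering tree of the component of $v$, every node of $U_\ell(v)$ is within distance $2\ell-1$ of $x$. The ball therefore contains a vertex $\tilde v$ with $U_\ell(\tilde v)\cong U_\ell(v)$, where $x$ corresponds to $x^0$ and $y_i$ to $w_i^1$.

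For $i\le n_0$, the graph $W_i^1$ with its incident edges is a piece with ports $x^0,x^1$. Its only edge to $x^0$ is $x^0w_i^1$. Since $x^1$ lies outside the ball, $W_i^1$ meets the ball in exactly the branch at $w_i^1$. This branch avoids $\tilde v$, because $y_i$ is a child of $x$. Deleting or duplicating the piece changes the ball only by deleting or duplicating that branch. This gives (∗). ∎

**Proposition 8.** For finite $\ell\ge m$, every aperiodic $(\ell,m)$-invariant property is definable in $\mathcal L(\ell,m)$.

*Proof.* By Lemma 2(b), regard $B_e$ as a set of trees of depth at most $\ell$. By Lemma 7, it is closed under deleting or duplicating one of at least $c$ isomorphic sibling subtrees. Hence reducing a family of more than $c$ isomorphic siblings to exactly $c$ preserves both membership and non-membership in $B_e$.

Perform these reductions from the leaves upwards. By induction on the depth, the resulting tree depends only on the capped type $\tau_\ell^c$ of the root. By Lemma 2(c), whether $\tau_\ell(v)\in B_e$ depends only on $\tau_\ell^{c+1}(v)$. So $B_e$ is definable in $\mathrm{GML}_\ell$.

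The set $A_e$ has the same closure property. Given $c$ isomorphic siblings in $U_m(v)$, apply Lemma 7 to the same nodes in $U_\ell(v)$, and cut the resulting trees at depth $m$. So $A_e$ is definable in $\mathrm{GML}_m$. Formula (2) now defines $P$. ∎

## 6. Proof of Theorem A

Items 2 and 3 each imply item 1, by Lemmas 1 and 3 and Proposition 8. The same argument covers graph transformers.

For graph classification, view the property as a vertex property that does not depend on the vertex. We obtain a formula $\Phi\in\mathcal L(L,L)$ that is equivalent to $\blacklozenge\Phi$. Case distinction on the global subformulas of $\Phi$ puts $\blacklozenge\Phi$ into the stated form.

Conversely, let $\Phi\in\mathcal L(L,L-1)$. It is first-order, so it remains to build a standard $L$-layer network. The local part follows [3].

Use three blocks of coordinates, each indexed by $\top$ and the GML subformulas of $\Phi$. After $i$ layers, the first block holds the truth values of the subformulas of depth at most $i$. The initial MLP establishes this for $i=0$. The other two blocks are zero at the start of each layer.

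In each layer, message passing writes the neighbour sums of the first block into the second. A ReLU MLP can evaluate Boolean functions, and can test an integer $n$ for $n\ge k$ by computing
$$\mathrm{ReLU}(n-k+1)-\mathrm{ReLU}(n-k).$$
Since $z=\mathrm{ReLU}(z)-\mathrm{ReLU}(-z)$, the map $z\mapsto z+\mathrm{FF}(z)$ can be any function computed by a ReLU MLP. It can therefore update the first block and clear the second.

Attention is used only in the last layer, when all formulas of depth at most $L-1$ are available. For each subformula $\blacklozenge\psi$, use a head whose query is the constant $1$ and whose key and value are the truth value of $\psi$. With either kind of attention, its output is positive if $\psi$ holds somewhere and is zero otherwise. Store these outputs in the third block. The classifier applies a step function to them and evaluates the Boolean combination $\Phi$.

For $\mathcal L(0,0)$, omit message passing. For graph classification, omit attention and use the final pooling to evaluate the formulas $\blacklozenge\psi$. ∎

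## 7. Proof of Theorem B

Graphs in this section are directed. The formulas in Theorem B clearly have the stated invariances, so we prove the converse directions. We use two results on infinite trees.

For a finite ranked alphabet $\Sigma$, a *$\Sigma$-system* is a finite rooted structure in which each vertex carries a symbol of $\Sigma$ and has one successor for each argument of that symbol. The unfoldings of systems are the *regular* $\Sigma$-trees.

> **Regularity theorem [6].** Let $\mathcal R$ be a set of regular $\Sigma$-trees. If the systems whose unfolding lies in $\mathcal R$ form an MSO-definable class, then some nondeterministic parity tree automaton accepts, among the regular trees, exactly those in $\mathcal R$.

This combines two steps of [6]: MSO-definability gives recognition by a rankwise-finite tree algebra, and languages recognized by such algebras are regular.

> **Tree theorem [13, 18].** On rooted, labelled, unordered trees, finite or infinite, every MSO sentence is equivalent to a $\mu$GML formula evaluated at the root.

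### Part 1

Let $P$ be MSO-definable and depend only on the unravelling. It is aperiodic by Lemma 3. Put $c=n_0$.

**Lemma 9 (edge deletion).** Let $(G,r)$ be a pointed graph, and let $Y$ be a set of more than $c$ out-neighbours of a vertex $x$. For some $y\in Y$, deleting the edge $(x,y)$ does not change $P(G,r)$.

*Proof.* Build $H$ from the vertex $x$, with its loop if it has one, and from copies of $G-x$: one copy $W_y$ for each $y\in N(x)\setminus\{x\}$, and one further copy $W_*$. Every copy retains its edges into $x$. Add an edge from $x$ to the copy of $y$ in $W_y$. The distinguished vertex is $x$ if $r=x$, and otherwise the copy of $r$ in $W_*$.

The natural map $H\to G$ is a covering, and so is $H-W_y\to G-(x,y)$. Each $W_y$ is the interior of a piece with port $x$. At least $n_0$ of these pieces have $y\in Y$, so Lemma 4 applies. ∎

**Step 1: multigraphs.** Let $M$ be a finite directed multigraph with edge multiplicities $\kappa(u,w)$ and distinguished vertex $r$. Define a graph $M^{(n)}$ on $V\times\{1,\dots,n\}$, with distinguished vertex $(r,1)$, by
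$$(u,i)\to(w,j)\iff j\le\kappa(u,w).$$
For large $n$, it has the same unravelling as $M$.

For such $n$, apply Lemma 9 repeatedly until every vertex over $u$ has exactly $\min(c,\kappa(u,w))$ successors over $w$, for all $u,w$. The result has the same unravelling as $M^{(c)}$. Hence
$$P(M^{(n)})=P(M^{(c)})\quad\text{for all large }n.\tag{3}$$

**Step 2: a ranked automaton.** Let $\Sigma$ contain a unary symbol for each label $a\subseteq\Pi$, a binary symbol $\mathsf{cons}$, and a constant $\mathsf{nil}$. Encode an ordered, finitely branching tree with root label $a$ and child subtrees $T_1,\dots,T_n$ by
$$a\big(\mathsf{cons}(\operatorname{code}T_1,\ \dots\ \mathsf{cons}(\operatorname{code}T_n,\mathsf{nil})\dots)\big).$$
Let $\mathcal R$ consist of the regular codes whose underlying unordered tree is the unravelling of a pointed graph satisfying $P$.

A system $S$ unfolds to a code exactly when its reachable part uses the symbols in this pattern and has no cycle of list-tail edges. This condition is MSO-definable. Such a system describes a multigraph $M_S$ on its reachable label vertices: $\kappa(u,w)$ is the number of entries in the list of $u$ that point to $w$.

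For each fixed $j$, the relation $\kappa(u,w)\ge j$ is MSO-definable in $S$. Thus $M_S^{(c)}$ is MSO-interpretable in $c$ copies of $S$. By backwards translation [8], $P(M_S^{(c)})$ is an MSO property of $S$. By (3), it holds exactly when $S$ unfolds into $\mathcal R$. The regularity theorem gives a parity automaton $\mathcal A$ for $\mathcal R$.

**Step 3: an unordered automaton.** Define $\mathcal B$ as follows. Its states are pairs $(q,i)$, where $q$ is a state of $\mathcal A$ and $i$ is one of the priorities of $\mathcal A$. The pair has priority $i$. The initial state is the initial state of $\mathcal A$ paired with its own priority.

A transition is a triple $((q,i),a,Z)$, where $Z$ is the multiset of states assigned to the children. It is allowed if, for some ordering $(q_1,i_1),\dots,(q_n,i_n)$ of $Z$, the automaton $\mathcal A$ has a partial run from $q$ on
$$a\big(\mathsf{cons}(\square_1,\dots\mathsf{cons}(\square_n,\mathsf{nil})\dots)\big)$$
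that reaches each $\square_j$ in state $q_j$, with maximum priority $i_j$ on the path to it. There may be infinitely many transitions. The automaton has two properties.

- (i) If $P(G,r)$ holds, then $\mathcal B$ accepts the unravelling of $(G,r)$. Indeed, ordering each neighbourhood of $G$ gives a regular code in $\mathcal R$.
- (ii) Suppose the vertices of a finite pointed graph $(H,r)$ carry states, with the initial state at $r$ and a $\mathcal B$-transition at every vertex. Suppose every infinite path from $r$ satisfies the parity condition. Then $P(H,r)$ holds. Indeed, the orderings witnessing the transitions give a regular code accepted by $\mathcal A$.

**Step 4: finitely many counting conditions.** Write $Z\preceq Z'$ if, for every state $s$,
$$Z(s)=Z'(s)\quad\text{or}\quad c\le Z(s)\le Z'(s).$$
Let $\mathcal B^+$ be obtained by closing the transitions of $\mathcal B$ upwards under $\preceq$. By Dickson's lemma, its transitions form the upward closure of finitely many transitions. They are thus described by a finite Boolean combination of conditions "at least $k$ children have state $s$". Consequently, acceptance by $\mathcal B^+$ is MSO-definable on trees.

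We claim that $\mathcal B^+$ accepts the unravelling of a finite $(G,r)$ exactly when $P(G,r)$ holds. One direction is (i).

For the other, consider the finite parity game for acceptance. At a position $(v,s)$, one player assigns states to $N(v)$ according to a transition, and the opponent chooses a neighbour. Parity games are positionally determined. A positional winning strategy gives a finite graph $H$ on the reachable pairs $(v,s)$. This graph has the same unravelling as $(G,r)$ and carries an accepting $\mathcal B^+$-labelling.

At each vertex of $H$, choose a $\mathcal B$-transition with multiset $Z$ that is $\preceq$ the multiset of its successors' states. Whenever the vertex has more than $Z(s)$ successors in state $s$, we have $Z(s)\ge c$. Lemma 9 then deletes an edge to one of them without changing $P$. Repeating this gives a $\mathcal B$-transition at every vertex.

Deletion creates no new paths, so the parity condition persists. By (ii), the final graph satisfies $P$. Hence so do $H$ and $(G,r)$, which proves the claim.

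The tree theorem now gives a $\mu$GML formula for acceptance by $\mathcal B^+$. Since $\mu$GML is invariant under unravelling, this formula defines $P$.

### Part 2

Apply Section 4 with $\ell=m=\infty$. Let $G_v$ be the subgraph reachable from $v$. Since $\tau_\infty(v)$ determines $T_\infty(G_v)$, Lemma 6 gives

$$\begin{aligned}
\tau_\infty(v)\in A_e&\iff G_v\in\mathcal K_e,\\
\tau_\infty(v)\in B_e&\iff G_v\in\mathcal K_e\ \text{ and }\ P(G_v+H_e,v).
\end{aligned}$$

By the Feferman–Vaught theorem, the right-hand sides depend only on the MSO theory of $(G_v,v)$ of some fixed rank. Reachability is MSO-definable, so they are MSO properties of $(G,v)$. The left-hand sides show that they are invariant under graded bisimulation. Part 1 supplies $\mu$GML formulas $\alpha_e,\beta_e$, and (2) defines $P$. ∎

## 8. Proof of Theorem C

We combine the familiar use of quadratic attention scores for lookup with an o-minimality argument in the spirit of Macintyre and Sontag [15].

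Fix a label $p$, and handle the skip connections as in Section 6. The first layer computes the degree $d_v$. The second computes $s_v=\sum_{u\in N(v)}d_u$. The third has one head with score $4(2d_vd_u-s_u)$, whose value is the indicator of $p$. The network accepts if the output of this head exceeds $1/4$.

Let $G_n$ contain, for each $1\le i\le n$, two disjoint cliques on $i+1$ vertices. The first is unlabelled. The second is labelled $p$ if $i$ is even and is unlabelled otherwise. In the directed setting, each edge goes both ways. On $G_n$ we have $s_u=d_u^2$, so the score equals
$$4d_v^2-4(d_v-d_u)^2.$$

Consider a vertex of degree $i$. Average hard attention returns $1/2$ for even $i$ and $0$ for odd $i$. Under soft attention, the total weight on the other degrees, divided by the weight on degree $i$, is

$$\sum_{j\ne i}\frac{j+1}{i+1}e^{-4(i-j)^2}\le2\sum_{k\ge1}(k+1)e^{-4k^2}<0.1.$$

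The output then exceeds $0.45$ for even $i$ and is below $0.1$ for odd $i$. In both cases the network accepts exactly the vertices of even degree in $G_n$.

Now take a tame GNN+GC with arbitrary readouts. All vertices in an unlabelled clique of degree $i$ have the same feature $x$ at each stage, so local aggregation returns $ix$ or $x$. Their final output is therefore $f(i,\rho)$, where $\rho$ lists the finitely many readout vectors. The function $f$ is definable in $\mathbb R_{\exp}$ and does not depend on $n$.

In an o-minimal structure, the members of a definable family have a uniformly bounded number of connected components [9]. This applies to the sets $\{i\in\mathbb R:f(i,\rho)=1\}$. Agreement with our network on $G_n$ would require at least $\lfloor n/2\rfloor$ components, which is impossible for large $n$. ∎

**Remark.** Some restriction on local aggregation is necessary in Theorem C. With arbitrary aggregation functions, a GNN+GC can encode $\tau_L(v)$ by integers in $L$ layers, and a readout can broadcast an integer code of $\mu_L^G$. One further local aggregation then sees this code and the neighbours' types. By Lemma 1, it can return the GPS-network's answer for each possible label of $v$, and the classifier selects the right one. The readout itself supplies the answers for vertices without neighbours.
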